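# The Busemann–Petty problem over ℝ, ℂ and ℍ for sections of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $d=\dim_{\mathbb R}\mathbb K$. Rubin showed that the Busemann–Petty problem for hyperplanes in $\mathbb K^n$ has an affirmative answer exactly when $n\le 2+2/d$. We solve the problem for $\mathbb K$-subspaces of every dimension $k<n$: the answer is affirmative exactly when $k\le 1+2/d$. In particular, two-dimensional complex sections compare volumes in every $\mathbb C^n$.

When all real $m$-dimensional sections are compared, the answer is affirmative for all $n$ exactly when $m\le 3,4,4$ for $\mathbb R,\mathbb C,\mathbb H$ respectively. For larger $m$ it fails by a factor exponential in $n$. The quaternionic threshold is $4$, although Fourier positivity persists up to $6$. This gives convex bodies that separate Koldobsky's and Zhang's classes of generalized intersection bodies.

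## 1. Introduction

We identify $\mathbb K^n$ with $\mathbb R^N$, $N=dn$. Scalars act on the right; conjugating coordinates gives the same results for left quaternionic spaces. Put $\langle x,y\rangle=\sum\bar x_jy_j$ and $x\cdot y=\operatorname{Re}\langle x,y\rangle$.

A convex body $K\subset\mathbb K^n$ is *equilibrated* if $Kq=K$ for every scalar $q$ with $|q|=1$. Its norm is $\|\cdot\|_K$, and $\rho_K=\|\cdot\|_K^{-1}$. We write $|A|$ for volume in the appropriate dimension and $B^m$ for the Euclidean unit ball of $\mathbb R^m$.

For a given family of subspaces $E$, we ask whether all equilibrated convex bodies $K,L$ satisfy
$$
|K\cap E|\le |L\cap E|\ \text{ for all }E\quad\Longrightarrow\quad |K|\le |L|. \tag{BP}
$$

### Previously known results

**Hyperplanes.** For $\mathbb K$-hyperplanes, (BP) holds if and only if $n\le2+2/d$. This is the main theorem of Rubin [R]. The real case is the classical Busemann–Petty problem (see [GKS] and its references), and the complex case is due to Koldobsky, König and Zymonopoulou [KKZ]. Hyperplane problems for other block rotation groups are studied in [Zy, DZ].

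**Lower-dimensional real sections.** For $k$-dimensional subspaces of $\mathbb R^n$, (BP) fails when $4\le k<n$. This is due to Bourgain and Zhang [BZ]; see also [RZ, K1]. The cases $k=2,3$ were open until August 2026, when Lin, Liu and Xiong [LLX] answered them affirmatively. Their theorem requires all real subspaces of dimension two or three. It does not apply to complex two-dimensional subspaces, which have real dimension four.

**Generalized intersection bodies.** E. Milman [Mi] showed that Zhang's class $\mathcal{BP}^N_p$ is strictly smaller than Koldobsky's class $\mathcal I^N_p$ for $2\le p\le N-2$. His examples are star bodies and are not asserted to be convex.

### New results

**Theorem 1.** *Let $1\le k<n$. Then (BP) holds for the family of $k$-dimensional $\mathbb K$-subspaces of $\mathbb K^n$ if and only if*
$$k\le 1+2/d.$$
*In the affirmative cases, $L$ may be any Borel set. Volume may also be replaced, in both hypothesis and conclusion, by the integral of any continuous weight $w\ge0$.*

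Rubin's theorem is the case $k=n-1$, and the theorem of [LLX] is the affirmative part for $d=1$. The principal new case is $\mathbb K=\mathbb C$, $k=2$, $n\ge4$.

The affirmative part follows from a stronger structural statement, whose proof uses neither the Fourier transform nor the Brunn–Minkowski inequality.

**Theorem 2.** *Let $K\subset\mathbb K^n$ be an equilibrated convex body and let $k\le1+2/d$. There is a random $\mathbb K$-linear map $T:\mathbb K^k\to\mathbb K^n$ such that $T\theta$ is uniformly distributed in $K$ for every unit vector $\theta\in\mathbb K^k$.*

For $K=[-1,1]$ and $k=3$, this is Archimedes' theorem on the projection of the sphere to a diameter.

Rubin also asked how invariance of the bodies affects the lower-dimensional problem [R, §1]. For $1\le m<N$, let $\Gamma_{\mathbb K}(n,m)$ be the supremum of $|K|/|L|$ over equilibrated convex bodies in $\mathbb K^n$ satisfying $|K\cap E|\le|L\cap E|$ for **all real** $m$-dimensional subspaces $E$. Put
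$$m_{\mathbb R}=3,\qquad m_{\mathbb C}=m_{\mathbb H}=4 .$$

**Theorem 3.**

* **(a)** *If $m\le m_{\mathbb K}$, then $\Gamma_{\mathbb K}(n,m)=1$.*
* **(b)** *For each $m>m_{\mathbb K}$ there are $c>0$ and $n_0$ such that*
$$e^{cn}\le\Gamma_{\mathbb K}(n,m)\le(m+1)^{dn}\qquad(n\ge n_0).$$
* **(c)** *If $d+3\le m<N$, then $\Gamma_{\mathbb K}(n,m)>1$.*
* **(d)** $\Gamma_{\mathbb H}(2,5)=\Gamma_{\mathbb H}(2,6)=1$.

Thus for complex bodies the answer is affirmative exactly when $m\le4$. For quaternionic bodies and $m=5,6$, it depends on the ambient dimension. The only cases left undecided are $\mathbb K=\mathbb H$, $m\in\{5,6\}$, $3\le n<n_0$. We do not compute $n_0$.

**Corollary 4.** *For $m\in\{5,6\}$ and all large $N$ divisible by $4$, there is a convex body in $\mathcal I^N_{N-m}\setminus\mathcal{BP}^N_{N-m}$.*

To my knowledge, Theorem 2 and the lower bound in Theorem 3(b) are new even over $\mathbb R$, and Corollary 4 gives the first convex examples. Parts (c) and (d) of Theorem 3 use standard methods.

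## 2. Proof of Theorem 2

The next identity is a form of the dimensional reduction of Brydges and Imbrie [BI]. For versions involving hyperplane arrangements, see Mészáros–Postnikov [MP] and Helmuth [H]. We include a direct proof.

Let $\xi_1,\dots,\xi_M$ be complex linear forms spanning the dual of $\mathbb C^n$. For an $n$-element set $I\subset\{1,\dots,M\}$, let $\xi_I$ be the matrix with rows $\xi_j$, $j\in I$. Given $g_1,\dots,g_M\in C^1[0,\infty)$, put
$$
W(t_1,\dots,t_M)=\pi^{-n}\sum_{|I|=n}|\det\xi_I|^2\prod_{j\in I}\bigl(-g_j'(t_j)\bigr)\prod_{j\notin I}g_j(t_j).
$$

**Lemma 5.** *If the $g_j$ have compact support in $[0,\infty)$, then*
$$
\int_{\mathbb C^n}W(|\xi_1y|^2,\dots,|\xi_My|^2)\,dy=\prod_{j=1}^Mg_j(0).
$$

*Proof.* Both sides are multilinear in $(g_1,\dots,g_M)$. Since $\exp(-\sum|\xi_jy|^2)$ is integrable, both are continuous for the norm $\sup_te^t(|g(t)|+|g'(t)|)$.

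Suppose $g_j(t)=e^{-a_jt}$ with integers $a_j\ge1$, and put $A=\sum a_j\xi_j^*\xi_j$. By the Cauchy–Binet formula, the integrand is $\pi^{-n}\det(A)\,e^{-y^*Ay}$. Its integral is $1$, as required.

It remains to approximate a compactly supported $g$ by linear combinations of these exponentials. The function $h(u)=g(-\log u)/u$, with $h(0)=0$, belongs to $C^1[0,1]$. If polynomials $h_i$ converge to $h$ in $C^1[0,1]$, then $e^{-t}h_i(e^{-t})$ converges to $g$ in the norm above. ∎

*Proof of Theorem 2.* If $\mathbb K=\mathbb H$, then $k=1$. Take $Tq=Xq$ with $X$ uniform in $K$. By restricting $T$ to subspaces, it remains to treat $(\mathbb K,k)=(\mathbb R,3)$ and $(\mathbb C,2)$.

By the Hahn–Banach theorem and separability,
$$K=\{x:|\xi_jx|\le1\text{ for all }j\ge1\}$$
for a sequence of $\mathbb K$-linear forms whose first $n$ terms form a basis. In the real case, extend these forms complex-linearly to $\mathbb C^n$.

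Fix $M>n$. Choose a nonincreasing $C^1$ function $g$ equal to $1$ on $[0,1-1/M]$ and to $0$ on $[1,\infty)$. Define $W$ with all $g_j=g$. On the space of $n\times k$ matrices over $\mathbb K$, set
$$
\omega(T)=W(|\xi_1T|^2,\dots,|\xi_MT|^2).
$$
This function is nonnegative. It is invariant under $T\mapsto TU$, where $U\in O(3)$ in the real case and $U\in U(2)$ in the complex case.

Write $T=[x,\operatorname{Re}y,\operatorname{Im}y]$ in the real case and $T=[x,y]$ in the complex case, with $x\in\mathbb K^n$ and $y\in\mathbb C^n$. In both cases
$$|\xi_jT|^2=|\xi_jx|^2+|\xi_jy|^2 .$$
Lemma 5, applied to $g_j(t)=g(|\xi_jx|^2+t)$, gives
$$
\int_{\mathbb C^n}\omega(T)\,dy=\prod_{j=1}^Mg(|\xi_jx|^2)=:f_M(x).
$$

Let $T_M$ be a random matrix with density proportional to $\omega$. Its first column has density proportional to $f_M$. By invariance, so does $T_M\theta$ for every unit $\theta$.

The functions $f_M$ take values in $[0,1]$, are supported in a fixed compact set, and converge to $1_K$ off $\partial K$. In particular, all columns of $T_M$ lie almost surely in a fixed compact set. Hence a subsequence of $(T_M)$ converges in law, and its limit has the required property. ∎

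## 3. The affirmative results

Let $1\le m<N$. Say that $K$ has an *$m$-decomposition* if there is a positive measure $\nu$ on the real $m$-dimensional subspaces such that
$$
\int_{\mathbb R^N}\varphi(x)\|x\|_K^{m-N}dx=\int\Bigl(\int_E\varphi\Bigr)d\nu(E) \tag{1}
$$
for every Borel $\varphi\ge0$. In polar coordinates, this is the definition of $K\in\mathcal{BP}^N_{N-m}$ [Zh, Mi]. The following argument goes back to Lutwak [Lu], Zhang [Zh] and Zvavitch [Zv].

**Lemma 6.** *Suppose (1) holds, $L$ is Borel, and $w\ge0$ is continuous. If $\int_{K\cap E}w\le\int_{L\cap E}w$ for $\nu$-almost every $E$, then $\int_Kw\le\int_Lw$.*

*Proof.* Subtract the finite number $\int_{K\cap L\cap E}w$ from both sides and integrate against $\nu$. This gives the middle inequality in
$$
\int_{K\setminus L}w\le\int_{K\setminus L}w\,\|x\|_K^{m-N}\le\int_{L\setminus K}w\,\|x\|_K^{m-N}\le\int_{L\setminus K}w .
$$
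The outer inequalities hold because $m<N$. ∎

If $X$ is uniform in $K$, Fubini's theorem gives
$$
\int_0^\infty r^{m-1}\mathbb E\varphi(rX)\,dr
=\frac1{|K|}\int\varphi(x)\int_{\|x\|_K}^\infty r^{m-1-N}dr\,dx
=\frac{\int\varphi(x)\|x\|_K^{m-N}dx}{(N-m)|K|}. \tag{2}
$$

Suppose $T:\mathbb R^m\to\mathbb R^N$ is a random linear map and $T\theta$ is uniform in $K$ for every unit $\theta$. By polar coordinates and (2),
$$
\mathbb E\int_{\mathbb R^m}\varphi(Tz)\,dz=\frac{|S^{m-1}|}{(N-m)|K|}\int\varphi(x)\|x\|_K^{m-N}dx .
$$
For $\varphi=1_K$ the right side is finite, so $T$ is almost surely injective. The inner integral on the left therefore equals $\det(T^{\mathsf T}T)^{-1/2}\int_{T\mathbb R^m}\varphi$. Thus (1) holds with a measure $\nu$ carried by the ranges of $T$.

Take $T$ from Theorem 2 and $m=dk$. Its ranges are $k$-dimensional $\mathbb K$-subspaces, so Lemma 6 proves **the affirmative part of Theorem 1**.

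For the largest admissible $k$ we have $dk=m_{\mathbb K}$. Restricting that map $T$ to a real subspace of dimension $m\le m_{\mathbb K}$ proves **Theorem 3(a)**.

## 4. Counterexamples for $d+3\le m<N$

We prove Theorem 3(c). This also completes Theorem 1, because $k>1+2/d$ means $dk\ge d+3$. The argument combines the idea of Koldobsky's second derivative test [K2, Chapter 4] with the usual perturbation.

Put $p=N-m$. Write $x=(y,z)\in\mathbb K\times\mathbb K^{n-1}$ and define
$$
a(x)=(|y|^4+|z|^4)^{1/4},\qquad h(y)=\int a(y,z)^{-p}e^{-|z|^2}dz .
$$
We have
$$
0\le|z|^{-p}-a(y,z)^{-p}\le C|z|^{-p}\min\bigl(1,|y|^4/|z|^4\bigr)\le C|y|^{5/2}|z|^{-p-5/2}.
$$
Since $p+5/2<N-d$, it follows that $0<h(0)-h(y)\le C'|y|^{5/2}$ for $y\ne0$.

Let $\gamma_t$ be the Gaussian density on $\mathbb R^d$ with Fourier transform $e^{-t|\zeta|^2}$. For $0<t<1$, put
$$\phi_t=t^{-1}(\gamma_t-\gamma_{2t})-\gamma_t+\gamma_{1+t}.$$
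With $s=|\zeta|^2$, its Fourier transform is $e^{-ts}\bigl[(1-e^{-ts})/t-(1-e^{-s})\bigr]$, which is nonnegative by concavity. Since $\int\phi_t=0$,
$$
\int\phi_th=O(t^{1/4})+\int\gamma_{1+t}\,(h-h(0))<0
$$
for small $t$. Fix such a $t$.

The Schwartz function $F(y,z)=\phi_t(y)e^{-|z|^2}$ has nonnegative Fourier transform. Hence $\int_EF\ge0$ for every real subspace $E$. Also $\int Fa^{-p}<0$. The function
$$f(\theta)=\int_0^\infty F(r\theta)r^{m-1}dr$$
is smooth on $S^{N-1}$ and invariant under unit scalars. It satisfies
$$
\int_{S^{N-1}\cap E}f\ge0\quad(\dim_{\mathbb R}E=m),\qquad\int_{S^{N-1}}fa^{-p}<0 .
$$

Define $K$ by $\|x\|_K^2=a(x)^2+\eta|x|^2$, with $\eta>0$ so small that $\int_{S^{N-1}} f\rho_K^p<0$. Define $L$ by $\rho_L^m=\rho_K^m+\varepsilon f$ on the sphere. Off the origin, $\|x\|_K^2$ is smooth and its Hessian is at least $2\eta I$. Hence $L$ is an equilibrated convex body for small $\varepsilon>0$. Finally,
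$$
|L\cap E|-|K\cap E|=\frac\varepsilon m\int_{S^{N-1}\cap E}f\ge0,
$$
whereas, for small $\varepsilon$,
$$
|L|-|K|=\frac\varepsilon m\int_{S^{N-1}}f\rho_K^p+O(\varepsilon^2)<0 .\qquad∎
$$

## 5. Exponential failure

For an equilibrated convex body $D\subset\mathbb K^r$, define
$$
\beta(D)=\frac1{|D|}\int_D|x|^2dx,\qquad
\alpha_m(D)=\max\Bigl\{\tfrac1m\|T\|_{HS}^2:\ T(B^m)\subset D\Bigr\}.
$$
The maximum is over real-linear maps $T:\mathbb R^m\to\mathbb K^r$. Note that $\frac1m\|T\|_{HS}^2$ is the average of $|T\theta|^2$ over $S^{m-1}$.

Call $D$ *$m$-deficient* if $\alpha_m(D)<\beta(D)$. Restricting $T$ to coordinate subspaces and averaging shows that $\alpha_m$ is nonincreasing in $m$. So deficiency persists when $m$ increases.

The unit ball of $\mathbb K$ has $\beta=d/(d+2)$ and $\alpha_m\le d/m$. It is therefore $4$-deficient over $\mathbb R$ and $5$-deficient over $\mathbb C$. In Section 6 we construct a $5$-deficient body over $\mathbb H$. The lower bound in Theorem 3(b) then follows from the next proposition.

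**Proposition 7.** *If an $m$-deficient body $D\subset\mathbb K^r$ exists, then $\Gamma_{\mathbb K}(n,m)\ge e^{cn}$ for some $c>0$ and all large $n$.*

*Proof.* All constants below depend only on $D$ and $m$. Write $n=r\ell+s$ with $\ell\ge1$ and $0\le s<r$. Write $x=(x_0,x_1,\dots,x_\ell)$, where $x_0\in\mathbb K^s\subset\mathbb K^r$ and the other blocks lie in $\mathbb K^r$. Put
$$
a(x)=\max_{0\le j\le\ell}\|x_j\|_D,\qquad
b(x)=\Bigl(\frac1{\ell\beta(D)}\sum_{j=1}^\ell|x_j|^2\Bigr)^{1/2},\qquad \tau=\frac ba,
$$
and let $P=\{a\le1\}$. Then $\tau$ is homogeneous of degree zero, and $0\le\tau\le R:=\beta(D)^{-1/2}\max_D|x|$. We show that $\tau$ concentrates at $1$ on $P$, but on none of its $m$-dimensional sections.

**Step 1.** *There is $\kappa>0$ such that, for every $n$ and every real $m$-dimensional $E$,*
$$
\int_{P\cap E}(\tau-1)^2\ge2^m\kappa\,|P\cap E|. \tag{3}
$$

Otherwise there are subspaces $E_i\subset\mathbb K^{n_i}$ for which the average of $(\tau-1)^2$ over $P\cap E_i$ tends to zero. By John's theorem, choose isomorphisms $T_i:\mathbb R^m\to E_i$ with $|z|\le a(T_iz)\le\sqrt m|z|$.

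The seminorms $a\circ T_i$ and $b\circ T_i$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a norm $a_\infty$ and a seminorm $b_\infty$, and $b_\infty^2$ is a quadratic form. Since $m^{-1/2}B^m\subset T_i^{-1}P\subset B^m$, our assumption forces $a_\infty=b_\infty$. After composing all $T_i$ with one fixed linear map, we may assume $a_\infty(z)=b_\infty(z)=|z|$.

Now $\lambda_i=\max_{S^{m-1}}a\circ T_i$ tends to $1$, and each block of $T_i/\lambda_i$ maps $B^m$ into $D$. So the spherical average of $(b\circ T_i)^2$ is at most $\lambda_i^2\alpha_m(D)/\beta(D)$. In the limit $1\le\alpha_m(D)/\beta(D)$, a contradiction.

**Step 2.** Let $Z=\{x\neq0:(\tau(x)-1)^2>\kappa/2\}$. For a uniform point of $P$, we have $\mathbb P(a<1-\delta)=(1-\delta)^N$. Moreover, $b^2$ is an average of $\ell$ independent variables with values in $[0,R^2]$ and mean $1$. Hoeffding's inequality therefore gives $c_1>0$ such that, for large $n$,
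$$
|Z\cap P|\le e^{-c_1N}|P|. \tag{4}
$$

**Step 3.** Suppose a smooth function $\psi$ on $[0,R]$ satisfies
$$
\psi>0,\qquad\psi'>0,\qquad\psi''>0,\qquad\psi-t\psi'>0. \tag{5}
$$
Then $(a,b)\mapsto a\psi(b/a)$ is convex, homogeneous of degree one, and increasing in each variable on the cone $0\le b\le Ra$. Consequently $a(x)\psi(\tau(x))$ is the norm of an equilibrated convex body.

Take $\psi(t)=1+\eta(t+t^2)$, with $\eta>0$ so small that (5) holds and $\psi(R)\le\min(2,e^{c_1/2})$. Next put
$$u(t)=1+\varepsilon\bigl((t-1)^2-\kappa\bigr).$$
Choose $\varepsilon>0$ so small that $0<u\le e^{mc_1/4}$ on $[0,R]$ and $\psi u^{-1/m}$ also satisfies (5). Define equilibrated convex bodies by
$$
\|x\|_K=a\,\psi(\tau),\qquad\|x\|_L=a\,\psi(\tau)\,u(\tau)^{-1/m}.
$$
Then $P/\psi(R)\subset K\subset P$. Polar coordinates give
$$
|L\cap E|=\int_{K\cap E}u(\tau),\qquad|L|=\int_Ku(\tau)^{N/m}.
$$
By (3),
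$$
\int_{K\cap E}(\tau-1)^2\ge2^{-m}\int_{P\cap E}(\tau-1)^2\ge\kappa|K\cap E| .
$$
Thus $|L\cap E|\ge|K\cap E|$ for every real $m$-dimensional $E$.

By (4), $|Z\cap K|\le e^{-c_1N/2}|K|$. Splitting the integral for $|L|$ into $K\setminus Z$ and $K\cap Z$ gives
$$
\frac{|L|}{|K|}\le(1-\varepsilon\kappa/2)^{N/m}+e^{-c_1N/4}.\qquad∎
$$

*Proof of the upper bound in Theorem 3(b).* Let $K,L$ satisfy the section inequalities, and put $\lambda=(|L|/|K|)^{1/N}$. Let $T$ have $m$ independent columns, each uniform in $K$. Almost surely $T$ is injective and $T^{-1}K$ contains the unit ball of $\ell_1^m$. Hence $|T^{-1}L|\ge|T^{-1}K|\ge2^m/m!$.

For $z\ne0$, the density of $Tz$ is at most $\|z\|_\infty^{-N}/|K|$. Therefore
$$
\frac{2^m}{m!}\le\mathbb E|T^{-1}L|\le\int_{\mathbb R^m}\min\bigl(1,\lambda^N\|z\|_\infty^{-N}\bigr)dz=\frac{N(2\lambda)^m}{N-m}\le(m+1)(2\lambda)^m .
$$
So $\lambda^{-m}\le(m+1)!\le(m+1)^m$, which gives $|K|/|L|\le(m+1)^N$. ∎

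## 6. A 5-deficient quaternionic body

The body will be a Euclidean ball cut by random quaternionic slabs. The geometric input is that every real five-dimensional subspace meets many well-separated quaternionic lines. In this section $c,c',C$ denote positive absolute constants, which may change from line to line.

For unit vectors $\theta,\theta'\in\mathbb H^r$, the map $(q,q')\mapsto\theta q+\theta'q'$ has squared operator norm at most $1+|\langle\theta,\theta'\rangle|$. Passing to its adjoint gives
$$
|\langle\theta,x\rangle|^2+|\langle\theta',x\rangle|^2\le\bigl(1+|\langle\theta,\theta'\rangle|\bigr)\,|P_{\theta,\theta'}x|^2, \tag{6}
$$
where $P_{\theta,\theta'}$ is the orthogonal projection onto $\theta\mathbb H+\theta'\mathbb H$.

**Lemma 8.** *Let $E\subset\mathbb H^r$ have real dimension $5$, and let $0<\delta<1$. Then $E$ contains at least $c\delta^{-3}$ unit vectors $\theta_i$ with $|\langle\theta_i,\theta_j\rangle|\le1-\delta^2$ for $i\ne j$.*

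*Proof.* For a unit vector $\theta\in E$, consider the real quadratic form $Q_\theta(x)=|\langle\theta,x\rangle|^2$ on $E$. Its five eigenvalues lie in $[0,1]$. Call $\theta$ *exceptional* if the third largest exceeds $3/4$.

Any two three-dimensional subspaces of $E$ share a unit vector. So if $\theta$ and $\theta'$ are both exceptional, some unit $x$ has $Q_\theta(x)+Q_{\theta'}(x)>3/2$. By (6), $|\langle\theta,\theta'\rangle|>1/2$.

If an exceptional $\theta_*$ exists, choose a unit $v\in E$ with $\langle\theta_*,v\rangle=0$. This is possible because the condition consists of four real linear equations. Otherwise choose any unit $v\in E$. In either case, the cap
$$A=\{\theta\in E:|\theta|=1,\ |\theta-v|\le1/2\}$$
contains no exceptional vector.

Fix $\theta\in A$. Let $\Pi$ project $E$ orthogonally onto the span of eigenvectors for the three smallest eigenvalues of $Q_\theta$. For unit $x\in E$, we have $Q_\theta(x)\le1-|\Pi x|^2/4$. Thus $|\langle\theta,x\rangle|>1-\delta^2$ implies $|\Pi x|^2<8\delta^2$. The set of such $x$ has measure at most $C\delta^3$ in the unit sphere of $E$.

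Take a maximal family in $A$ with the required separation. The corresponding sets cover $A$, whose measure is an absolute constant. Hence the family has at least $c\delta^{-3}$ members. ∎

Let $g$ be a standard Gaussian vector in $\mathbb H^r=\mathbb R^{4r}$. For every unit $\theta$,
$$
\mathbb P(|\langle\theta,g\rangle|>s)=\mathbb P(\chi_4^2>s^2)=(1+s^2/2)e^{-s^2/2}=:G(s).
$$

**Lemma 9.** *There is an absolute $s_0$ such that, for $s\ge s_0$ and every real five-dimensional $E\subset\mathbb H^r$,*
$$
\mathbb P\Bigl(\max_{\theta\in E,\,|\theta|=1}|\langle\theta,g\rangle|>s\Bigr)\ge c\,s^{5/2}G(s).
$$

*Proof.* Apply Lemma 8 with $\delta=s^{-5/6}$, and keep $J=\lceil cs^{5/2}\rceil$ of the vectors. Each event $A_i=\{|\langle\theta_i,g\rangle|>s\}$ has probability $G(s)$. By (6), for $i\ne j$,
$$
\mathbb P(A_i\cap A_j)\le\mathbb P\bigl(\chi_8^2>s^2(1+\delta^2/2)\bigr)\le Cs^6e^{-s^{1/3}/4}G(s).
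$$
For large $s$, Bonferroni's inequality gives $\mathbb P(\bigcup A_i)\ge JG(s)/2$. ∎

What matters below is that the exponent $5/2$ exceeds $2$.

**Proposition 10.** *For all sufficiently large $r$, there is a $5$-deficient body in $\mathbb H^r$.*

*Proof.* Let $t$ be a large absolute constant, chosen at the end. In this proof write $N=4r$, and assume $N\ge t^2$. Put
$$M=\Bigl\lfloor\frac N{t^2G(t)}\Bigr\rfloor\ge\frac N{2t^2G(t)}.$$
Take independent standard Gaussian vectors $g_1,\dots,g_M$, and define the equilibrated convex body
$$
D=\{x\in B^N:\ |\langle x,g_j\rangle|\le t\ \text{ for }j=1,\dots,M\}.
$$

**The second moment is large with probability at least $e^{-N}$.** Let $v=|D|/|B^N|\le1$. By Fubini's theorem,
$$\mathbb Ev\ge(1-G(t))^M\ge e^{-2N/t^2}.$$
Hence the event $\mathcal V=\{v\ge e^{-3N/t^2}\}$ satisfies
$$
\mathbb P(\mathcal V)\ge e^{-2N/t^2}-e^{-3N/t^2}\ge e^{-3N/t^2}\ge e^{-N}. \tag{7}
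$$
A centered ball minimizes the second moment among sets of given volume. So on $\mathcal V$,
$$
\beta(D)\ge\frac N{N+2}\,v^{2/N}\ge1-\frac8{t^2}. \tag{8}
$$

**Few near-isometries map $B^5$ into $D$.** In the $5N$-dimensional space of real-linear maps $\mathbb R^5\to\mathbb H^r$, set
$$
\Omega=\{T:T(B^5)\subset D\},\qquad
\mathcal T=\{T:(1-42t^{-2})|z|\le|Tz|\le|z|\text{ for all }z\}.
$$
(The convex body $\Omega$ is also central in Klartag and Moshe's work on Dvoretzky's theorem [KM].)

Fix $T\in\mathcal T$, with range $E$. If $T\in\Omega$, then for every $j$ and every unit $\theta\in E$,
$$|\langle\theta,g_j\rangle|\le s:=t/(1-42t^{-2}).$$
For large $t$ we have $s^2\le t^2+86$, so $G(s)\ge e^{-43}G(t)$. Lemma 9 and independence give
$$
\mathbb P(T\in\Omega)\le\exp\bigl(-cMt^{5/2}G(t)\bigr)\le e^{-c'\sqrt t\,N}.
$$
The columns of maps in $\mathcal T$ lie in $B^N$. Therefore
$$
\mathbb E|\Omega\cap\mathcal T|\le e^{-c'\sqrt t\,N}|B^N|^5. \tag{9}
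$$

**Conclusion.** Suppose that $\mathcal V$ occurs and $D$ is not $5$-deficient. By (8), some $T_0\in\Omega$ has $\|T_0\|_{HS}^2\ge5-40t^{-2}$. Its singular values are at most $1$, so each is at least $1-40t^{-2}$.

The set $\Omega$ is convex and consists of contractions. It follows that
$$(1-t^{-2})T_0+t^{-2}\Omega\subset\Omega\cap\mathcal T.$$
Also, $\Omega$ contains every map whose five columns lie in $D/\sqrt5$. Since $v\ge e^{-N}$, we obtain
$$
|\Omega\cap\mathcal T|\ge(\sqrt5\,t^2)^{-5N}|D|^5\ge(e\sqrt5\,t^2)^{-5N}|B^N|^5. \tag{10}
$$
By (9) and Markov's inequality, the probability of (10) is at most
$$\exp\bigl(N\,[\,5\log(e\sqrt5\,t^2)-c'\sqrt t\,]\bigr).$$
For large $t$ this is less than $e^{-N}$. By (7), some outcome lies in $\mathcal V$ and violates (10). For that outcome, $D$ is $5$-deficient. ∎

This completes the proof of **Theorem 3(b)**.

## 7. The quaternionic plane and intersection bodies

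We use two results of Koldobsky. Let $K\subset\mathbb R^N$ be an origin-symmetric star body, and let $0<p<N$ be an integer.

* $K\in\mathcal I_p^N$ if and only if $\|x\|_K^{-p}$ is a positive definite distribution [K1].
* In that case there is a finite positive measure $\mu$ on $S^{N-1}$ such that, for every even Schwartz function $\varphi$ [K2, Corollary 2.26],
$$
\int\|x\|_K^{-p}\varphi(x)\,dx=\int_{S^{N-1}}\int_0^\infty t^{p-1}\widehat\varphi(t\xi)\,dt\,d\mu(\xi). \tag{11}
$$

The next lemma is implicit in [R, proof of Lemma 5.2].

**Lemma 11.** *Let $K\subset\mathbb H^n$, $n\ge2$, be an equilibrated convex body, and let $m\in\{5,6\}$. Then $K\in\mathcal I^N_{N-m}$.*

*Proof.* Let $X$ be uniform in $K$, and let $\xi\ne0$. The density of $\langle\xi,X\rangle\in\mathbb R^4$ is radial, because $K$ is equilibrated. By Brunn's theorem it is radially nonincreasing. It is therefore a mixture of uniform distributions on centered balls.

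The uniform distribution on $B^4$ is a marginal of the uniform distribution on $S^5$. Since $m\le6$, it follows that $\xi\cdot X$ has the law of one coordinate of a rotation-invariant random vector $Y\in\mathbb R^m$. Thus, for $\varepsilon>0$,
$$
\int_0^\infty r^{m-1}e^{-\varepsilon r^2}\,\mathbb Ee^{-ir\xi\cdot X}dr
=\frac1{|S^{m-1}|}\,\mathbb E\int_{\mathbb R^m}e^{-\varepsilon|z|^2-iz\cdot Y}dz\ge0 .
$$
Multiply by a Schwartz function $\varphi(\xi)\ge0$, integrate in $\xi$, and let $\varepsilon\to0$. Formula (2), applied to $|\widehat\varphi|$, justifies dominated convergence. Applied to $\widehat\varphi$, it gives $\int\widehat\varphi(x)\|x\|_K^{m-N}dx\ge0$. ∎

*Proof of Corollary 4.* By Theorem 3(b), for large $n$ there is an equilibrated convex body $K\subset\mathbb H^n$ for which (BP) with real $m$-dimensional sections fails for some $L$. By Lemma 6, $K\notin\mathcal{BP}^N_{N-m}$. By Lemma 11, $K\in\mathcal I^N_{N-m}$. ∎

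*Proof of Theorem 3(d).* Here $N=8$ and $p=8-m\in\{2,3\}$. By Lemma 11, (11) holds. Since $K$ is equilibrated, we may average $\mu$ to make it invariant under $\xi\mapsto\xi q$ for $|q|=1$.

Fix a real $p$-dimensional subspace $V\subset\mathbb H$. In (11), replace $\xi$ by $\xi q$ and average over unit $q\in V$. For positive constants $c_p,c_p'$, this gives
$$
\int\|x\|_K^{-p}\varphi=c_p\int\Bigl(\int_{\xi V}\widehat\varphi\Bigr)d\mu(\xi)=c_p'\int\Bigl(\int_{(\xi V)^\perp}\varphi\Bigr)d\mu(\xi).
$$
The first and last expressions vanish for odd $\varphi$, so they define the same Radon measure. Each real orthogonal complement $(\xi V)^\perp$ has dimension $m$. Hence $K$ has an $m$-decomposition, and Lemma 6 applies. ∎
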